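\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\pG}{G^*}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ER}{\mathbb{E}_R}
\newcommand{\bd}{\bar d}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Smoothed analysis of the cutoff phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected graph on $n$ vertices whose degrees satisfy a mild moment condition, and add about $\eps n/2$ independent random edges to it. We prove that the lazy random walk on the resulting graph has cutoff from almost every starting vertex, at a time given by the entropy of the local limit. The random edges need not be uniform or long. They may be drawn from any kernel whose nontrivial eigenvalues are below a small \emph{constant}. As a consequence we obtain a smoothed form of Peres's conjecture: every vertex-transitive expander of bounded degree has cutoff, from the worst starting vertex, once a few random edges of \emph{bounded length} are added. For uniform perturbations we also determine, up to a power of $\log\log n$, how many random edges force cutoff from a typical vertex in every connected graph of bounded degree. The answer is $n/\sqrt{\log n}$.
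\end{abstract}

\section{Introduction}

Let $G$ be a connected graph on $V=[n]$, let $K$ be a symmetric stochastic matrix indexed by $V$, and let $\eps>0$. Form a random graph $R$ by including each pair $uv$ independently with probability $\eps K(u,v)$, and set
\[
\pG:=G\cup R .
\]
We call the edges of $R$ that are not in $G$ \emph{new}. Let $J$ be the matrix with all entries $1/n$, and let $\lambda(K)$ be the operator norm of $K-J$.

The case $K=J$, in which $R\sim G(n,\eps/n)$, is the model of Krivelevich, Reichman and Samotij~\cite{KRS}. They showed that if $G$ has bounded degeneracy, then asymptotically almost surely (a.a.s.) the lazy random walk on $\pG$ mixes in $O(\log^2 n)$ steps. They ended by asking how far $\pG$ resembles the giant component of a supercritical random graph. The walk on that component is now known to mix abruptly when started from a typical vertex~\cite{BLPS}. We show that the same is true of $\pG$, and that it remains true for perturbations much more restricted than $G(n,\eps/n)$.

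Write $P$ for the transition matrix of the lazy random walk on $\pG$ and $\pi$ for its stationary distribution. Put
\[
d_x(t):=\|P^{\lfloor t\rfloor}(x,\cdot)-\pi\|_{\mathrm{TV}},\qquad \bd(t):=\sum_x\pi(x)d_x(t).
\]
We say that $\pG$ has \emph{cutoff from a typical vertex} at time $t_n$ if, for every $\delta>0$,
\[
\bd((1-\delta)t_n)\to1\quad\text{and}\quad\bd((1+\delta)t_n)\to0\qquad\text{in probability.}
\]
If this holds with $\max_x d_x$ in place of $\bd$, then $\pG$ has \emph{cutoff} in the usual sense.

\subsection{Our results}

Call an $n$-vertex graph \emph{$(D,\kappa)$-sparse} if $\sum_v\deg(v)\log^\kappa(2\deg(v))\le Dn$. This allows, for example, power-law degrees with any exponent larger than $2$.

\begin{thm}\label{thm:main}
For all $\eps,D>0$ and $\kappa>1$ there is $\lambda_0>0$ with the following property. If $G$ is connected and $(D,\kappa)$-sparse and $\lambda(K)\le\lambda_0$, then $\pG$ has cutoff from a typical vertex at a deterministic time $t_n=\Theta(\log n)$. If moreover $\pG$ converges locally in probability, then one may take $t_n=h^{-1}\log n$, where $h$ is the asymptotic entropy of the walk on the limit.
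\end{thm}

The constant $h$ is defined in~\eqref{eq:h}. Since $\lambda(J)=0$, the theorem applies to the model of~\cite{KRS}, and in particular to the Newman--Watts small world. There the restriction to typical vertices is needed, since the worst-case mixing time has order $\log^2n$~\cite{AL}.

The main feature of Theorem~\ref{thm:main} is that $\lambda_0$ does not depend on $n$. Thus $K$ can be supported on a graph of bounded degree, and $\pG$ can have short cycles through most of its new edges. Suppose that $G$ is an expander of maximum degree $\Delta$ with Laplacian $\mathcal L$, and take
\begin{equation}\label{eq:K}
K=\big(I-\mathcal L/(2\Delta)\big)^k
\end{equation}
for a large constant $k$. Then $\lambda(K)\le\lambda_0$, and every new edge joins two vertices at distance at most $k$ in $G$.

\begin{cor}
Every sequence of bounded-degree expanders is uniformly bi-Lipschitz equivalent to a sequence of bounded-degree expanders with cutoff from a typical vertex.
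\end{cor}

Peres conjectured in 2004 that vertex-transitive expanders of bounded degree always have cutoff (see~\cite{Alt,LP}). We prove that the conclusion of this conjecture holds after a local perturbation of arbitrarily small density.

\begin{thm}\label{thm:transitive}
For all $\eps,g_0>0$ and $\Delta$ there is $k$ with the following property. Let $G$ be a $\Delta$-regular vertex-transitive graph whose lazy walk has spectral gap at least $g_0$, and let $K$ be given by~\eqref{eq:K}. Then $\pG$ has cutoff.
\end{thm}

The law of $\pG$ is invariant under the automorphisms of $G$, but $\pG$ itself need not be transitive. So Theorem~\ref{thm:transitive} does not settle the conjecture itself.

Next, we ask how little noise is enough in the uniform model.

\begin{thm}\label{thm:few}
Let $G$ be connected with bounded maximum degree and let $R\sim G(n,\eps/n)$, where
\[
\frac{(\log\log n)^3}{\sqrt{\log n}}\ll\eps\le1 .
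\]
Then $\pG$ has cutoff from a typical vertex, at a time which may depend on $\pG$.
\end{thm}

The exponent $1/2$ here, and the condition $\kappa>1$ in Theorem~\ref{thm:main}, are best possible.

\begin{prop}\label{prop:sharp}
Let $R\sim G(n,\eps/n)$. In each of the following cases there are connected graphs $G$ for which $\pG$ does not have cutoff from a typical vertex:
\begin{enumerate}[(i)]
\item $\eps=O(1/\sqrt{\log n})$ and $G$ has maximum degree $4$;
\item $\eps>0$ is constant and $G$ is $4$-degenerate and $(O(1),1)$-sparse.
\end{enumerate}
\end{prop}

\subsection{Our techniques}

The usual way to prove cutoff on a sparse random graph is to couple a very large neighborhood of the starting vertex with a tree-like object. No such coupling is available when the new edges are short. We study instead the entropy $H_t=H(X_t\mid X_0)$ of the stationary walk. It is not hard to show that the walk is unmixed until time $h^{-1}\log n$, and that it mixes soon after $H_t$ comes close to $\log n$. The difficulty is to exclude a drop in the growth rate of $H_t$ at some intermediate time.

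There is no such drop provided that $X_0$ and $X_t$ nearly determine $X_s$, for a large constant $s$. To prove that they do, we take a second walk $X'$ with the same two endpoints and show that it passes through the trajectory of $X$ near time $s$. Otherwise $X$ crosses many new edges that $X'$ never uses. We can then delete these edges and average over their positions. This replaces each of them by a factor $K$, and each factor gains $\lambda(K)$ for as long as the walk is unmixed. Only boundedly many edges are ever resampled, and this is why a constant spectral bound is enough.

Theorem~\ref{thm:transitive} also requires a concentration argument, showing that the atypical vertices form only small clusters. In Theorem~\ref{thm:few} the walk can cross each new edge many times, so we argue differently. We show that hitting probabilities factor along the trajectory, up to an additive error of $\mathrm{polylog}(n)/n$.

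\subsection{Related work}

For the model of~\cite{KRS}, Espuny D\'iaz, Morris, Perarnau and Serra~\cite{EMPS} proved that the mixing time from a typical vertex is $O(\log n)$. Cutoff was established for random regular graphs by Lubetzky and Sly~\cite{LS}, and for the giant component by Berestycki, Lubetzky, Peres and Sly~\cite{BLPS}.

The closest earlier result is that of Hermon, Sly and Sousi~\cite{HSS}, who proved cutoff for any connected graph of bounded degree with an added uniform perfect matching. Baran, Hermon, \v Sarkovi\'c and Sousi~\cite{BHSS} gave the matching a small weight $\eps$. They showed that $\eps\gg\log\log n/\log n$ suffices, which contrasts with Proposition~\ref{prop:sharp}(i). Small-world networks over tori of dimension at least three are treated in~\cite{BHSSS}. In all these works the perturbation has long range. On the other hand, several of them bound the cutoff window, which we do not attempt.

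Expanders without cutoff were constructed in~\cite{LS2}. Cutoff is known for Ramanujan graphs~\cite{LP}, and under related hypotheses of optimal expansion~\cite{Alt,BL}. Theorem~\ref{thm:transitive} assumes only a spectral gap.

Several of our tools are borrowed. The identity~\eqref{eq:chain} goes back to Kaimanovich and Vershik~\cite{KV}. Comparing entropy increments with Hellinger distance follows~\cite{BDKY} and Ozawa~\cite{Oz}; see also Salez~\cite{Sal}. Extracting an expander by deleting a maximal non-expanding set is an argument used by Krivelevich~\cite{Kri}. The union bound in Lemma~\ref{lem:basic} is a simple form of the one in~\cite{KRS}. The Green metric used in Section~\ref{sec:few} is related to entropy in~\cite{BHM}.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} collects notation and basic estimates. In Section~\ref{sec:cut} we show that the walk often crosses a new edge that it never uses again. Section~\ref{sec:bridges} contains the two-walk argument. Theorems~\ref{thm:main}, \ref{thm:transitive} and~\ref{thm:few} are proved in Sections~\ref{sec:main}, \ref{sec:transitive} and~\ref{sec:few}, and Proposition~\ref{prop:sharp} in Section~\ref{sec:sharp}.

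\section{Preliminaries}\label{sec:prelim}

We write $\vol(S)$ for the sum of the degrees in $S$, and $\partial S$ for the set of edges leaving $S$. Let $(X_i)_{i\in\mathbb Z}$ be the stationary lazy walk. \emph{Step $i$} is the move from $X_i$ to $X_{i+1}$. The symbols $\Pr$, $\E$ and the entropy $H$ refer to the walk on a fixed graph, while $\ER$ is expectation over $R$. We set
\[
T:=\lceil\log^3n\rceil,\qquad \ell_i:=\log(2\deg(X_i)).
\]
The transition made at step $i$ has probability at least $e^{-\ell_i}$.

Every entry of $K$ is at most $\lambda(K)+1/n$, so we may assume that $\eps K(u,v)\le1/2$. Two simple facts will be used together. First, deleting edges that a trajectory does not cross can only increase the probability of that trajectory. Second, if $F$ is a set of pairs that are not edges of $G$ and $\Phi$ is a nonnegative function on graphs, then by independence
\begin{equation}\label{eq:palm}
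\ER\big[\one_{F\subseteq R}\,\Phi(\pG-F)\big]\le\prod_{uv\in F}2\eps K(u,v)\cdot\ER\,\Phi(\pG).
\end{equation}

\begin{lemma}\label{lem:core}
Let $\eta\le1/3$ and $\gamma\le1$ be positive and put $g=\gamma^2/8$. Suppose that in a connected graph $|\partial S|>\gamma\vol(S)$ whenever $\eta\le\pi(S)\le2/3$. Then there is a set $C$, called the \emph{core}, with $\pi(C)>1-\eta$ and
\begin{equation}\label{eq:core}
e(S,C\setminus S)\ge\gamma\min\{\vol(S),\vol(C\setminus S)\}\qquad\text{for all }S\subseteq C.
\end{equation}
Moreover, the following hold.
\begin{enumerate}[(i)]
\item If $f$ takes values in the unit ball of a Euclidean space, then
\[
\sum_{x,y}\pi(x)\pi(y)\|f(x)-f(y)\|^2\le8\eta+g^{-1}\E\|f(X_0)-f(X_1)\|^2 .
\]
\item If $|f|\le1$, then $\Var_\pi(P^jf)\le4\eta+(1-g)^j$.
\item Let $(Y_i)$ list the successive positions of the walk that lie in $C$. For $x,y\in C$,
\[
\Pr\nolimits_x(Y_i=y)\le2\pi(y)+\sqrt{\deg(y)}\,(1-g)^i .
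\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be a maximal, possibly empty, set with $\pi(B)<\eta$ and $|\partial B|\le\gamma\vol(B)$, and let $C$ be its complement. Suppose that $S$ violates~\eqref{eq:core} and $\vol(S)\le\vol(C)/2$. Then $|\partial(B\cup S)|\le\gamma\vol(B\cup S)$ and $\pi(B\cup S)\le2/3$. Hence $\pi(B\cup S)<\eta$, contrary to maximality.

Consider the chain $Y$, and also the chain on $C$ obtained by suppressing all moves out of $C$. Both are lazy, reversible with respect to $\pi(\cdot\mid C)$, and have conductance at least $\gamma/2$. By Cheeger's inequality~\cite{LPW}, both have spectral gap at least $g$. This gives (iii). It also gives (i), since pairs outside $C\times C$ contribute at most $8\eta$.

For (ii), let $f_j=P^jf$ and $v_j=\Var_\pi(f_j)$. As $P$ is positive semidefinite, (i) yields $v_j-v_{j+1}\ge\langle f_j,(I-P)f_j\rangle_\pi\ge g(v_j-4\eta)$. Now iterate.
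\end{proof}

Let $H_t=H(X_t\mid X_0)\le\log n$. The increment $H_{t+1}-H_t$ is the mutual information $I(X_1;X_{t+1}\mid X_0)$. It is non-increasing in $t$ by the data processing inequality, so $H_t$ is concave. Expanding $H(X_s,X_t\mid X_0)$ in two ways gives $H_t-H_{t-s}=H_s-H(X_s\mid X_0,X_t)$. Hence
\begin{equation}\label{eq:chain}
H_t\ge\frac ts\big(H_s-H(X_s\mid X_0,X_t)\big)\qquad(1\le s\le t).
\end{equation}

\begin{lemma}\label{lem:entropy}
Let $f(x)=\sqrt{P^t(x,\cdot)}\in\mathbb R^V$. Then $\E\|f(X_0)-f(X_1)\|^2\le6(H_{t+1}-H_t)$. Under the hypotheses of Lemma~\ref{lem:core}, it follows that $H_{t+1}-H_t\ge g(\bd(t)^2-8\eta)/6$.
\end{lemma}

\begin{proof}
Let $F(x)=\sqrt{P^{t+1}(x,\cdot)}$. The increment equals the expected relative entropy of $P^t(X_1,\cdot)$ with respect to $P^{t+1}(X_0,\cdot)$, so it is at least $\E\|f(X_1)-F(X_0)\|^2$. By laziness this is at least $\frac12\E\|f(X_0)-F(X_0)\|^2$, and the triangle inequality gives the first claim. For the second, use Lemma~\ref{lem:core}(i) and
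\[
\bd(t)\le\sum_{x,y}\pi(x)\pi(y)\|P^t(x,\cdot)-P^t(y,\cdot)\|_{\mathrm{TV}}\le\sum_{x,y}\pi(x)\pi(y)\|f(x)-f(y)\|.\qedhere
\]
\end{proof}

From here until the end of Section~\ref{sec:main} we are in the setting of Theorem~\ref{thm:main}. Constants may depend on $\eps$, $D$ and $\kappa$. They do not depend on $K$, provided that $\lambda(K)$ is small enough.

\begin{lemma}\label{lem:basic}
There are positive constants $D'$ and $\gamma(\eta)$ such that, for each fixed $\eta$, a.a.s.\ $\pG$ is $(D',\kappa)$-sparse, has at least $\eps n/4$ new edges, and satisfies the hypothesis of Lemma~\ref{lem:core} with $\gamma=\gamma(\eta)$.
\end{lemma}

\begin{proof}
The sum $\sum_v\deg_R(v)^2$ has mean and variance $O(n)$, which gives sparsity. In particular $\vol(V)=\Theta(n)$, and for all $S$ and $M$,
\begin{equation}\label{eq:ui}
\vol(S)\le M|S|+D'n/\log^\kappa(2M).
\end{equation}
The expected number of new edges is at least $\frac\eps2\big(n-(\lambda(K)+1/n)(n+2e(G))\big)\ge\eps n/3$, so Chernoff's bound gives the second assertion.

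If $\eta\le\pi(S)\le2/3$, then by~\eqref{eq:ui} both $S$ and $S^c$ have at least $\eta'n$ vertices, for some $\eta'=\eta'(\eta)>0$. For a fixed set with the latter property, the expected number of edges of $R$ leaving it is at least $\eps(1-\lambda(K))|S||S^c|/n\ge\eps\eta'n/4$. With probability at least $1-e^{-\eps\eta'n/32}$ there are at least $\eps\eta'n/8$ of them. Fix a spanning tree of $G$. At most $2(e/\gamma')^{\gamma'n}$ sets have at most $\gamma'n$ boundary edges in this tree. For small $\gamma'$, a union bound over these sets shows that a.a.s.\ $|\partial S|>\gamma'n$ for all the sets $S$ in question.
\end{proof}

We write $C_\eta$ and $g(\eta)$ for the resulting core and gap. Only finitely many values of $\eta$ are used at a time, and we tacitly assume that the conclusion of Lemma~\ref{lem:basic} holds for them. Put $\Lambda=1+(D')^{1/\kappa}$, so that $(\E\ell_0^\kappa)^{1/\kappa}\le\Lambda-1$.

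\begin{lemma}\label{lem:lln}
Fix $m,A,\zeta>0$. There is $w_0$ such that a.a.s.\ the following holds. If $\xi_i=\phi(X_i,\dots,X_{i+m})$ and $\E|\xi_0|^\kappa\le A$, then for every set $I$ of at least $w_0$ integers,
\[
\E\Big||I|^{-1}\sum_{i\in I}\xi_i-\E\xi_0\Big|\le\zeta .
\]
\end{lemma}

\begin{proof}
Since $\kappa>1$, truncation and scaling reduce the problem to the case $|\phi|\le1$. By the Markov property and Lemma~\ref{lem:core}(ii), $|\mathrm{Cov}(\xi_0,\xi_{m+j})|\le(4\eta+(1-g(\eta))^j)^{1/2}$. Choose $\eta$ small and then $w_0$ large.
\end{proof}

\section{Edges that are crossed once}\label{sec:cut}

We first show that the walk is unlikely to return late to a bounded set.

\begin{lemma}\label{lem:return}
Fix $\eta,M,N,m$ and let $g=g(\eta)$. For each $x$, let $A(x)\subseteq C_\eta$ consist of at most $N$ vertices of degree at most $M$. Then
\[
\Pr\big(X_j\in A(X_0)\text{ for some }m\le j\le2T\big)\le3\eta+N\sqrt M\,g^{-1}(1-g)^{m/2}+o(1).
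\]
\end{lemma}

\begin{proof}
By stationarity and Markov's inequality, with probability at least $1-3\eta$ the core contains $X_0$ and at least half of $X_1,\dots,X_m$. In that case any visit to $A(X_0)$ at a time in $[m,2T]$ is some $Y_i$ with $m/2\le i\le2T$. Sum Lemma~\ref{lem:core}(iii) over these $i$ and over $y\in A(X_0)$.
\end{proof}

Call step $i$ a \emph{cut step} if it crosses a new edge whose ends have degree at most $M$, and no other step $j$ with $|j-i|\le T$ crosses the same edge. The constant $M$ is fixed by the next lemma.

\begin{lemma}\label{lem:positive}
There are constants $M,c_0>0$ such that a.a.s.\ $\Pr(\text{step $0$ is a cut step})\ge c_0$.
\end{lemma}

\begin{proof}
Choose $\eta$ so that the complement $B$ of $C=C_\eta$ has volume at most $\eps n/16$, and let $g=g(\eta)$. Choose $M$ so that the vertices of degree above $M$ also have volume at most $\eps n/16$. As $G$ is connected, $G[C]$ has at most $\vol(B)+1$ components. So at most $\vol(B)$ new edges are bridges of $\pG[C]$. Therefore at least $\eps n/16$ new edges $e=uv$ lie inside $C$, are not bridges of $\pG[C]$, and have ends of degree at most $M$.

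Fix such an edge. Every cut of $\pG[C]$ containing $e$ has another edge, so~\eqref{eq:core} holds in $\pG-e$ with $\gamma/2$ in place of $\gamma$. Hence Lemma~\ref{lem:core}(iii) holds there with $g/4$ in place of $g$. Let $Z$ be the number of visits to $\{u,v\}$ up to time $T$ by the walk on $\pG-e$ started at $v$. Then $\E Z\le z_0:=9\sqrt M/g$.

The probability of a trajectory in $\pG$ is at least $2^{-Z}$ times its probability in $\pG-e$. By Jensen's inequality, the walk on $\pG$ from $v$ avoids $e$ for $T$ steps with probability at least $2^{-z_0}$. The same holds for $u$. Given $(X_0,X_1)=(u,v)$, the past and the future are independent walks from $u$ and $v$. So step $0$ is a cut step with probability at least $4^{-z_0}\eps n/(16\vol(V))$.
\end{proof}

\begin{lemma}\label{lem:many}
For every $\zeta>0$, every small enough $\eta$ and every $w\ge w_1(\zeta,\eta)$, the following holds a.a.s. With probability at least $1-\zeta$, at least $c_0w/2$ of the steps $0,\dots,w-1$ are cut steps starting in $C_\eta$.
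\end{lemma}

\begin{proof}
Define \emph{$m$-cut steps} in the same way as cut steps, with a constant $m$ in place of $T$. They also have probability at least $c_0$. Suppose that step $i$ is an $m$-cut step but is not a cut step starting in $C_\eta$. Then either $X_i\notin C_\eta$, or $X_i$ is a core vertex of degree at most $M$ that is visited at a time $j$ with $m\le|j-i|\le T+1$. By Lemma~\ref{lem:return} and reversibility, this has probability at most $8\eta$ if $m$ is large.

The probability that $c_0w/4$ of the $w$ steps are of this kind is thus at most $32\eta/c_0\le\zeta/2$. By Lemma~\ref{lem:lln}, for large $w$ there are at least $3c_0w/4$ $m$-cut steps with probability at least $1-\zeta/2$.
\end{proof}

\section{Two walks with the same endpoints}\label{sec:bridges}

We now choose $\lambda_0$ small enough for Lemma~\ref{lem:basic} and such that
\begin{equation}\label{eq:lambda}
\big(2\eps\sqrt M\lambda_0\big)^{c_0/5}\le e^{-\Lambda}/4 .
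\end{equation}

\begin{prop}\label{prop:key}
Let $t=t(n)\le T$ be deterministic, with $t\to\infty$ and $\bd(t)\to1$ in probability. For every $\zeta>0$ there is $s$ such that, with probability at least $1-\zeta-o(1)$ over $R$,
\[
H(X_s\mid X_0,X_t)\le\zeta s .
\]
\end{prop}

Let $(X'_0,\dots,X'_t)$ be a conditionally independent copy of $(X_0,\dots,X_t)$ given $(X_0,X_t)$. It is again a stationary walk. Fix integers $0\le a<s$ and $a'\ge0$, and put $b=s-a$ and $m=\lceil c_0b/5\rceil$. Let $\mathcal B(a,a')$ be the event that
\begin{itemize}
\item $X_a=X'_{a'}$ and $\ell_a+\dots+\ell_{s-1}\le2\Lambda b$;
\item some $m$ of the steps $a,\dots,s-1$ of $X$ cross new edges whose ends have degree at most $M$, and none of these edges is crossed by another step of $X$ or by any step of $X'$ during $[0,t]$.
\end{itemize}

\begin{lemma}\label{lem:key}
Under the hypotheses of Proposition~\ref{prop:key}, $\ER\Pr(\mathcal B(a,a'))\le C2^{-b}+o(1)$, where $C$ does not depend on $a,a',s$.
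\end{lemma}

\begin{proof}
We take a union bound over the trajectory $\omega=(\omega_0,\dots,\omega_b)$ of $X$ during $[a,s]$ and over the set $I\subseteq\{0,\dots,b-1\}$ of the $m$ distinguished steps. Let $F$ be the set of edges crossed by these steps, and let $Q$ be the transition matrix of $\pG-F$. Write $z=\omega_0$ and $P(\omega)=\prod_iP(\omega_i,\omega_{i+1})$.

Fix the endpoints $x,y$. Let $U$ be the probability that a walk from $x$ follows $\omega$ during $[a,s]$, then avoids $F$, and is at $y$ at time $t$. Let $U'$ be the probability that it is at $z$ at time $a'$, then avoids $F$, and is at $y$ at time $t$. Both are at most $P^t(x,y)$. So the contribution of $(x,y,\omega,I)$ is at most
\[
\pi(x)\frac{UU'}{P^t(x,y)}\le\pi(x)\sqrt{UU'}\le\pi(x)\sqrt{P^a(x,z)P^{a'}(x,z)}\sqrt{P(\omega)}\sqrt{Q^{t-a'}(z,y)Q^{t-s}(\omega_b,y)} .
\]
By the Cauchy--Schwarz inequality and stationarity,
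\[
\sum_x\pi(x)\sqrt{P^a(x,z)P^{a'}(x,z)}\le\pi(z)\le M\deg_{\pG-F}(z)/n .
\]
Moreover $P(\omega)\ge e^{-2\Lambda b}$, and so
\[
\sqrt{P(\omega)}\le e^{\Lambda b}P(\omega)\le e^{\Lambda b}\prod_{i\notin I}Q(\omega_i,\omega_{i+1}).
\]
The resulting bound depends only on $\pG-F$, in which the ends of the edges of $F$ still have degree at most $M$. We may therefore apply~\eqref{eq:palm} and then sum over $\omega$.

To state the outcome, let $\Pi$ be the coordinate projection onto the vertices of degree at most $M$ in $\pG$. Let $W_I$ be the product of $b$ matrices whose $i$th factor is $\Pi K\Pi$ for $i\in I$ and $P$ otherwise. Put $f_y=\sqrt{P^{t-a'}(\cdot,y)}$ and $f'_y=\sqrt{P^{t-s}(\cdot,y)}$. With inner products and norms weighted by the degrees of $\pG$, we obtain
\begin{equation}\label{eq:operator}
\ER\Pr(\mathcal B(a,a'))\le\frac{Me^{\Lambda b}(2\eps)^m}{n}\sum_{|I|=m}\ER\sum_y\langle f_y,W_If'_y\rangle .
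\end{equation}

Write each $K$ as $(K-J)+J$ and expand $W_I$ into $2^m$ terms. On weighted $\ell^2$, the matrix $P$ is a contraction and $\Pi(K-J)\Pi$ has norm at most $\sqrt M\lambda_0$. Also $\sum_y\|f_y\|_2^2=\sum_y\|f'_y\|_2^2=\vol(V)$. Hence the term without $J$ contributes at most $(\sqrt M\lambda_0)^m\vol(V)$ to the sum over $y$.

Now consider a term containing $J$. All its factors have norm $O(1)$ on both $\ell^1$ and $\ell^2$, and $\Pi J\Pi$ has norm at most $\sqrt{M/n}$ from $\ell^1$ to $\ell^2$. So the term contributes at most
\[
O(n^{-1/2})\sum_y\|f_y\|_2\|f'_y\|_1\le O(n^{-1/2})\vol(V)^{3/2}\sqrt\alpha,
\]
where
\[
\alpha=\sum_{x,x'}\pi(x)\pi(x')\sum_y\sqrt{P^{t-s}(x,y)P^{t-s}(x',y)} .
\]
Choose $S_x$ with $P^{t-s}(x,S_x)-\pi(S_x)=d_x(t-s)$. The sum over $y$ is at most $\sqrt{P^{t-s}(x,S_x^c)}+\sqrt{P^{t-s}(x',S_x)}$. Averaging gives
\[
\alpha\le2\sqrt{1-\bd(t-s)}\le2\sqrt{1-\bd(t)},
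\]
which tends to $0$ in probability. As $\vol(V)/n$ has bounded second moment, the terms containing $J$ contribute $o(1)$ to~\eqref{eq:operator}. There are at most $2^b$ sets $I$, so the rest of~\eqref{eq:operator} is at most $C(2e^\Lambda)^b(2\eps\sqrt M\lambda_0)^m$. By~\eqref{eq:lambda} this is at most $C2^{-b}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We choose $q$ large, then $\eta$ small, and then $w$ large. Put $s=qw$ and split the steps $0,\dots,s-1$ into $q$ blocks of length $w$. Let
\[
A(x)=\Big\{y\in C_\eta:\ \deg(y)\le M,\ \max_{i\le s}P^i(x,y)\ge e^{-\Lambda s}\Big\},
\]
so that $|A(x)|\le(s+1)e^{\Lambda s}$. Let $\mathcal G$ be the event that
\begin{itemize}
\item in each block, the $\ell_i$ sum to at most $\Lambda w$ and at least $c_0w/2$ steps of $X$ are cut steps starting in $C_\eta$;
\item $X'$ does not visit $A(X_0)$ during $[s^2,t]$.
\end{itemize}
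By Lemmas~\ref{lem:lln}, \ref{lem:return} and~\ref{lem:many}, a.a.s.\ $\Pr(\mathcal G)\ge1-1/q$.

Let $a\le s$ be the largest index such that $X_a=X'_{a'}$ for some $a'\le s^2$. It exists because $X_0=X'_0$. Suppose that $\mathcal G$ holds and $b=s-a\ge w$. The steps $a,\dots,s-1$ are covered by at most $2b/w$ blocks and contain at least $b/(2w)$ full blocks. So their $\ell_i$ sum to at most $2\Lambda b$, and they include at least $c_0b/4-1\ge\lceil c_0b/5\rceil$ cut steps $i>a$ starting in $C_\eta$.

For each such $i$, the vertex $X_i$ lies in $A(X_0)$. The walk $X'$ does not visit it up to time $s^2$ by the choice of $a$, nor later by $\mathcal G$. Hence $X'$ never crosses the edge of step $i$, and $\mathcal B(a,a')$ occurs. Lemma~\ref{lem:key} now gives
\begin{equation}\label{eq:meet}
\ER\Pr(a\le s-w)\le1/q+C(s+1)(s^2+1)2^{-w}+o(1)\le2/q+o(1).
\end{equation}

Finally, we use $X'$ to predict $X_s$. Consider the probability distribution
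\[
\nu(z)=\frac1{(s^2+1)(s+1)}\sum_{j=0}^{s^2}\sum_{i=0}^sP^i(X'_j,z),
\]
which is determined by $X'$. By conditional independence and Gibbs' inequality,
\[
H(X_s\mid X_0,X_t)=H(X_s\mid X')\le\E[-\log\nu(X_s)]\le3\log(s+1)+\E\sum_{i=a}^{s-1}\ell_i .
\]
By H\"older's inequality the last expectation is at most $\Lambda w+\Lambda s\Pr(a\le s-w)^{1-1/\kappa}$. For large $q$ and $w$, the result follows from~\eqref{eq:meet} and Markov's inequality.
\end{proof}

\section{Cutoff from a typical vertex}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define the $s$-ball at $x$ to be the rooted graph formed by the edges having an end at distance less than $s$ from $x$. Fix a finite rooted graph. Changing one pair alters the number of vertices whose $s$-ball is isomorphic to it by $O(1)$. By the Efron--Stein inequality this number has variance $O(n)$. By~\eqref{eq:ui}, the size of the $s$-ball at a random vertex is tight. Hence every subsequence has a further subsequence along which $\pG$ converges locally in probability to a random rooted graph $(\Gamma,o)$.

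It suffices to prove cutoff at time $h^{-1}\log n$ along such a subsequence, with $h$ between two fixed positive constants. Indeed, we may then take $t_n=\min\{t:\ER\bd(t)\le1/2\}$ for the whole sequence.

The entropy of $P^s(x,\cdot)$ is determined by the $s$-ball at $x$. It is at most $\E_x(\ell_0+\dots+\ell_{s-1})$, and so it is uniformly integrable under $\pi$. Hence $H_s$ converges in probability to a constant $H_s^\infty$. This is the mean entropy of $s$ steps of the walk on $(\Gamma,o)$, with the law of the root biased by its degree. By concavity we may define
\begin{equation}\label{eq:h}
h:=\lim_{s\to\infty}H_s^\infty/s=\inf_{s\ge1}H_s^\infty/s\le\Lambda .
\end{equation}
For fixed $j$ we have $\bd(j)\to1$ in probability. So Lemma~\ref{lem:entropy}, with $\eta=1/100$, bounds $h$ below by a positive constant.

Fix $\delta>0$ and put $t=\lfloor(1-\delta)h^{-1}\log n\rfloor$. Choose $s$ with $H_s^\infty\le(1+\delta/2)hs$. Up to a remainder of fewer than $s$ steps, $-\log P^t(X_0,X_t)$ is at most $\sum_{j<\lfloor t/s\rfloor}-\log P^s(X_{js},X_{(j+1)s})$. The summands have mean $H_s$ and bounded $\kappa$th moment. By Lemma~\ref{lem:lln}, with probability $1-o(1)$,
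\[
-\log P^t(X_0,X_t)\le(1+\delta)ht\le(1-\delta^2)\log n .
\]
Thus $X_t$ lies in a set of at most $n^{1-\delta^2}$ vertices determined by $X_0$. Such a set has stationary measure $o(1)$ by~\eqref{eq:ui}. Hence $\bd(t)\to1$ in probability, which is the lower bound.

This allows us to apply Proposition~\ref{prop:key} at time $t$. Together with~\eqref{eq:chain} and~\eqref{eq:h}, it gives $H_t\ge(h-2\zeta)t$ with probability at least $1-\zeta-o(1)$, for every $\zeta>0$. So a.a.s.\ $H_t\ge(1-2\delta)\log n$.

Fix $\theta>0$. By Lemma~\ref{lem:entropy} there is $c(\theta)>0$, independent of $\delta$, such that a.a.s.\ $H_{i+1}-H_i\ge c(\theta)$ whenever $\bd(i)\ge\theta$. As $\bd$ is non-increasing and the entropy never exceeds $\log n$, a.a.s.\ $\bd(t+j)<\theta$ for $j>2\delta\log n/c(\theta)$. Since $\delta$ can be taken arbitrarily small for each $\theta$, the upper bound follows.
\end{proof}

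\section{Vertex-transitive expanders}\label{sec:transitive}

\begin{proof}[Proof of Theorem~\ref{thm:transitive}]
Choose $k$ with $(1-g_0)^k\le\lambda_0$, and let $t_n$ be given by Theorem~\ref{thm:main}. Only the upper bound needs proof. Fix $\delta>0$ and put $t=\lceil(1+\delta)t_n\rceil$. By transitivity $\ER d_x(t)$ does not depend on $x$, and so it is $o(1)$.

Let $G^k$ be the graph joining vertices at distance at most $k$ in $G$, and let $\Delta_1$ be its degree. In this proof, distances are measured in $G^k$ and norms are unweighted. Every graph $\Gamma$ with $G\subseteq\Gamma\subseteq G^k$ is an expander. Hence there are constants $C$ and $\beta<1$ such that, for all these $\Gamma$ and all measures $\nu$,
\begin{equation}\label{eq:decay}
\|\nu P_\Gamma^j\|_2\le C\big(\beta^j\|\nu\|_2+\|\nu\|_1/\sqrt n\big).
\end{equation}
Call $x$ \emph{bad} if $d_x(t)>\delta$.

\begin{claim}
A.a.s.\ every set of bad vertices that is connected in $G^k$ has size $O(\log n)$.
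\end{claim}

Given the claim, \eqref{eq:decay} shows that from any vertex the walk reaches a vertex that is not bad within $j=\lceil\sqrt{\log n}\rceil$ steps, with probability $1-o(1)$. By the strong Markov property, $\max_xd_x(t+j)\le\delta+o(1)$. This proves the theorem.

To prove the claim, let $\rho$ be a large constant. Let $B_x$ and $S_x$ be the ball and the sphere of radius $\rho$ about $x$. Let $Z_x$ be the maximum of $d_x(t)$ over all graphs between $G$ and $G^k$ that agree with $\pG$ except on pairs inside $B_x$, and let $\Gamma_x$ attain it. Each configuration inside $B_x$ has probability bounded below by a constant depending on $\rho$. Therefore $\ER Z_x=o(1)$.

Fix a set $A$ of $a=\lceil\log n\rceil$ vertices at pairwise distances greater than $2\rho$, and let $Z=\sum_{x\in A}Z_x$. For $u$ at distance at least $\rho$ from $x$, let $v_x(u)$ be the expected number of visits to $u$ up to time $t$ by the walk on $\Gamma_x$ started at $x$. Put $v_x(u)=0$ for all other $u$, and let $v=\sum_{x\in A}v_x$.

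Changing the status of a pair $uu'$ inside $B_x$ does not affect $Z_x$. Changing any other edge $uu'$ of $G^k$ decreases $Z_x$ by at most $v_x(u)+v_x(u')+O(1/n)$. Indeed, the walks on $\Gamma_x$ and on the changed graph can be coupled until they visit $u$ or $u'$, and their stationary distributions are within $O(1/n)$.

Let $\nu=\sum_{x\in A}v_x\one_{S_x}$. The walk needs $\rho$ steps to reach $S_x$, so~\eqref{eq:decay} gives $\|v_x\one_{S_x}\|_2=O(\beta^\rho)$. The spheres are disjoint, and hence $\|\nu\|_2^2=O(\beta^{2\rho}a)$. Here and in the next two displays, the implied constants do not depend on $\rho$.

Now split each trajectory counted by $v_x$ at its last visit to $S_x$. From then on it uses no pair inside $B_x$, and only the degree at its first vertex can differ between $\Gamma_x$ and $\pG$. So $v\le\Delta_1\sum_{j\le t}\nu P^j$ pointwise. As $\|\nu\|_1\le a(t+1)$, another application of~\eqref{eq:decay} gives
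\[
\|v\|_2^2=O(\beta^{2\rho}a).
\]
Thus, for every $R$, the squares of the decreases in $Z$ caused by changing single pairs sum to $O(\beta^{2\rho}a)$.

We use the following inequality \cite[Theorem~6.7]{BLM}. Suppose that $Z$ is a function of independent variables, $Z_i$ is its infimum over the $i$th variable, and always $\sum_i(Z-Z_i)^2\le\sigma^2$. Then $Z$ exceeds its mean by more than $y$ with probability at most $e^{-y^2/(2\sigma^2)}$. If every vertex of $A$ is bad, then $Z>\delta a$, while $\ER Z=o(a)$. So this event has probability at most
\begin{equation}\label{eq:allbad}
\exp\big(-\Omega(\delta^2\beta^{-2\rho}a)\big).
\end{equation}

From a connected set of more than $(\Delta_1+1)^{2\rho}a$ vertices we can greedily choose a set $A$ as above in which each vertex after the first is at distance exactly $2\rho+1$ from an earlier one. Such an $A$ is connected in a graph of degree at most $(\Delta_1+1)^{2\rho+1}$. There are therefore at most $ne^{O(\rho)a}$ possibilities for it, for example by \cite[Proposition~7]{KRS}. For large $\rho$, a union bound using~\eqref{eq:allbad} proves the claim.
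\end{proof}

\section{Fewer random edges}\label{sec:few}

In this section we prove Theorem~\ref{thm:few}. Let $\Delta$ bound the degrees of $G$, and let $c,C$ denote positive constants depending only on $\Delta$. Put
\[
L=\log\log n,\qquad\eta=(\log n)^{-200},\qquad r=\lceil C_1L^5/\eps^2\rceil,
\]
where $C_1$ is a large constant. The hypothesis on $\eps$ says that $rL=o(\log n)$.

Give each new edge an independent uniform sign, and give the edges of $G$ the sign $+1$. Let $\widetilde G$ be the graph on $V\times\{\pm1\}$ in which $(u,\sigma)$ is joined to $(v,\sigma\,\mathrm{sign}(uv))$ for each edge $uv$ of $\pG$.

\begin{lemma}\label{lem:lift}
With probability at least $1-\eta$, all degrees are at most $\log n$, and both $\widetilde G$ and $\pG$ satisfy the hypothesis of Lemma~\ref{lem:core} with $\gamma=c\eps/L^2$.
\end{lemma}

\begin{proof}
The degree bound fails with probability $n^{-\omega(1)}$. It suffices to treat $\widetilde G$, since sets in $\pG$ lift to sets with the same measure and conductance. If $\eta\le\pi(S)\le2/3$, then $s:=\min\{|S|,|S^c|\}\ge\eta n/\log n$. There are $e^{O(Ls)}$ sets of size $s$. So by Chernoff's bound, all such sets have volume at most $CLs$, except with probability $e^{-\Omega(s)}$. In particular $\vol(S)\le2CLs$.

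Fix a spanning tree of $G$. At most $e^{Cc\eps s}$ sets have at most $c\eps s/L$ boundary edges in its two copies. For a fixed $S$, there are at least $sn/10$ non-edges of $G$ such that one end has a copy in $S$ and the other has a copy in $S^c$. Each of them independently yields an edge of $\partial S$ with probability at least $\eps/(2n)$. So $|\partial S|\ge\eps s/40$ except with probability $e^{-\eps s/160}$. For small $c$, a union bound gives $|\partial S|>c\eps s/L$ for all $S$ under consideration. The same bound shows that the two copies of $G$ are joined.
\end{proof}

By the choice of $r$ we have $(1-g)^r\le\eta$. Lemma~\ref{lem:core}(ii) therefore gives, in both graphs,
\begin{equation}\label{eq:decor}
\Var_\pi(P^jf)\le5\eta\qquad(|f|\le1,\ j\ge r).
\end{equation}

Divide time into blocks $[3rj,3r(j+1)]$. The \emph{trace} of a block is the graph of the vertices and edges used in it. A \emph{gate} of a block is a new edge that is a bridge of the trace and separates the first $r+1$ positions from the last $r+1$. Let $e_j$ be the first gate crossed in block $j$, and let $z_j$ be its end on the initial side. If there is no gate, let $z_j=X_{3rj}$.

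\begin{lemma}\label{lem:gates}
With probability $1-o(1)$ over $R$ and $X$, every block within $[0,T]$ has a gate, and during $[0,T]$ the edge $e_j$ is crossed only in block $j$.
\end{lemma}

\begin{proof}
We show that three events each have probability $1-o(1)$.

First, $X_i\ne X_j$ for all $i,j\in[0,T]$ with $j-i\ge r$. Indeed, the walk stays in the core with probability at least $1-(T+1)\eta$, and Lemma~\ref{lem:core}(iii) applies.

Second, for all such $i,j$, some new edge is crossed an odd number of times between $i$ and $j$. To see this, lift the walk to $\widetilde G$ and apply~\eqref{eq:decor} to $f(v,\sigma)=\sigma$. The expected product of the signs crossed between $i$ and $j$ is at most $\sqrt{5\eta}+\eta$. Averaging over the signs first shows that this expectation is the probability that every new edge is crossed an even number of times. Now take a union bound over $i,j$.

Third, the walk meets no cycle of length at most $3r$ containing a new edge. Indeed, the expected number of such cycles is at most $\sum_{k\le3r}(\Delta+1)^k=n^{o(1)}$.

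Suppose that all three events hold. By the third, contracting the edges of $G$ in the trace of a block gives a tree. The first and last thirds of the block map to subtrees, which are disjoint by the second event. Any edge on the path between these subtrees is a gate. Within its block, a gate is crossed only in the middle third. By the first event it is not crossed outside the block.
\end{proof}

Let $\tau_y$ be the hitting time of $y$, and put $\varphi(x,y)=\E_x(1-1/T)^{\tau_y}$. Then
\begin{equation}\label{eq:phi}
\varphi(x,z)\ge\varphi(x,y)\varphi(y,z),\qquad\sum_y\varphi(x,y)\le T,\qquad P^t(x,y)\le4\varphi(x,y)\quad(t\le T).
\end{equation}
Define $\xi_j=-\log\varphi(z_j,z_{j+1})$ and $\Sigma_k=\xi_0+\dots+\xi_{k-2}$. The degree bound gives $0\le\xi_j\le CrL$.

\begin{lemma}\label{lem:factor}
With probability $1-o(1)$ over $R$ and $X$, for all $t=3rk\le T$,
\[
e^{-\Sigma_k-CrL}\le\varphi(X_0,X_t)\le e^{-\Sigma_k}+(\log n)^{23}/n .
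\]
\end{lemma}

\begin{proof}
The lower bound follows from~\eqref{eq:phi}. For the upper bound, let $\varphi^e$ be the contribution to $\varphi$ of trajectories avoiding $e$. It is at most the function $\varphi_e$ computed in $\pG-e$. Let $\Xi$ be the sum of $\varphi^{e_j}(X_0,X_l)$ over all $j$ and all times $l$ with $3r(j+1)\le l\le T$.

On the event of Lemma~\ref{lem:gates}, write $e=e_j=uv$ with $u=z_j$. The first crossing of $e$, at some step $i$, starts at $u$. Its last crossing, at some step $i'<l$, ends at $v$. Let $Q_e$ be the transition matrix of $\pG-e$. When the degrees are at most $\log n$, the expectation of $\Xi$ on this event is at most
\[
\sum_{e=uv\text{ new}}\ \sum_{i,i',l}\ \sum_{x,y}\frac{\log n}{n}\,Q_e^i(x,u)\,Q_e^{l-i'-1}(v,y)\,\varphi_e(x,y),
\]
where $e$ is taken with both orientations. Apply~\eqref{eq:palm}, retaining the degree bound. Then sum over $u,v,y,x$ in this order, using $\sum_vP^j(v,y)\le\log n$. The result is at most $2T^4\log^2n/n$. So with probability $1-o(1)$ we have $\Xi\le(\log n)^{20}/n$.

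A trajectory that uses $e_j$ visits $z_j$. By the strong Markov property, every position $y=X_l$ with $3r(j+1)\le l\le T$ therefore satisfies
\[
\varphi(X_0,y)\le\varphi(X_0,z_j)\varphi(z_j,y)+(\log n)^{20}/n .
\]
Apply this with $y=z_{j+1}$ for $j\le k-2$, and with $y=X_t$ for $j=k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
By Markov's inequality, a.a.s.\ $\pG$ satisfies Lemma~\ref{lem:lift} and the conclusion of Lemma~\ref{lem:factor} holds with conditional probability $1-o(1)$. Fix such a graph and let $\mu=\E\xi_0$. The sequence $(\xi_j)$ is stationary and $\xi_j$ is determined by blocks $j$ and $j+1$. By~\eqref{eq:decor}, $|\mathrm{Cov}(\xi_i,\xi_j)|\le(CrL)^2\sqrt{5\eta}$ when $|i-j|\ge3$. Hence
\begin{equation}\label{eq:var}
\Var\,\Sigma_k\le CrL\,k\mu+o(1)\qquad(k\le T).
\end{equation}

We have $\mu\le CrL=o(\log n)$, and we claim that $\mu\ge1/3$. Take $k=\lceil\log n\rceil$ and $t=3rk$. At most $T\sqrt n$ vertices $y$ have $\varphi(X_0,y)\ge n^{-1/2}$. By Lemma~\ref{lem:core}(iii), $X_t$ is one of them with probability $o(1)$. So $\Sigma_k\ge(1/2-o(1))\log n$ with probability $1-o(1)$, which proves the claim.

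Fix $\delta\in(0,1)$. Let $k=\lfloor(1\pm\delta)\log n/\mu\rfloor$ and $t=3rk\le T$. By~\eqref{eq:var}, $\Sigma_k=(1\pm\delta+o(1))\log n$ with probability $1-o(1)$.

With the minus sign, Lemma~\ref{lem:factor} places $X_t$ in the set $\{y:\varphi(X_0,y)\ge n^{-1+\delta/2}\}$. This set has measure $o(1)$ by~\eqref{eq:phi}, so $\bd(t)\to1$.

With the plus sign, Lemma~\ref{lem:factor} and~\eqref{eq:phi} give $P^t(X_0,X_t)\le(\log n)^{25}\pi(X_t)$ with probability $1-o(1)$. Thus $P^t(x,\cdot)$ is the sum of a measure $\nu_x\le(\log n)^{25}\pi$ and a remainder whose mass is $o(1)$ on average. By~\eqref{eq:decor}, whenever $|f|\le1$,
\[
|\nu_xP^rf-\nu_x(V)\pi(f)|\le(\log n)^{25}\sqrt{5\eta}=o(1).
\]
Hence $\bd(t+r)\to0$. As $r=o(t)$, there is cutoff at time $3r\log n/\mu$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(i) Let $G$ consist of a cubic expander on a set $U$ of about $n/2$ vertices, with a path through the other vertices attached to it. Fix $A$ and take $A'$ large. A.a.s.\ a positive proportion of the vertices are centers of subpaths of length $A'\sqrt{\log n}$ that do not meet $R$. From such a center, the walk stays in the subpath for $A\log n$ steps with probability at least $1/2$. So $\bd(A\log n)$ is bounded away from $0$ for every $A$.

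On the other hand, suppose that $\bd(t)\ge1-c_1$ for a small constant $c_1$. Then most pairs $x,y\in U$ satisfy $\|f(x)-f(y)\|\ge1/2$, with $f$ as in Lemma~\ref{lem:entropy}. The Poincar\'e inequality for the expander gives $\E\|f(X_0)-f(X_1)\|^2=\Omega(1)$, and hence $H_{t+1}-H_t=\Omega(1)$. This can hold for only $O(\log n)$ values of $t$. So $\bd(A\log n)<1-c_1$ for large $A$, and there is no cutoff.

(ii) Let $G$ be a cubic expander together with a vertex $o$ joined to $\lfloor n/\log n\rfloor$ of its vertices. A.a.s.\ every set $S$ spans $O(|S|)$ edges of $\pG$, by \cite[Lemma~8]{KRS}. Since $G$ has edge expansion $\Omega(1)$, the spectral gap of $\pG$ is $\Omega(1)$. Also $\pi(o)=\Theta(1/\log n)$, so the walk from $o$ mixes in $O(\log\log n)$ steps.

For fixed $\delta\le1$, the number of visits to $o$ in $\delta\log n$ steps has mean $\Theta(\delta)$ and second moment $O(\delta)$. So $o$ is visited with probability $\Omega(\delta)$, and $\bd(2\delta\log n)\le1-\Omega(\delta)$ for every such $\delta$.

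Now let $\delta$ be small and $t=\lfloor\delta\log n\rfloor$. With probability at least $3/4$, the walk avoids $o$ up to time $t$ and $\sum_{i<t}\ell_i\le\frac12\log n$. Then $X_t$ lies in a set of at most $\sqrt n$ vertices other than $o$, determined by $X_0$. Hence $\bd(t)\ge3/4-o(1)$, and there is no cutoff.
\end{proof}

\section{Concluding remarks}

We have seen that a sparse random perturbation produces cutoff even when it changes distances by only a bounded factor. Three questions remain.

The range $k$ in Theorem~\ref{thm:transitive} depends on $\eps$. Can it be bounded independently of $\eps$? More ambitiously, is it enough to put independent, non-constant weights from $[1,1+\eps]$ on the existing edges? This would be a further step towards Peres's conjecture.

Theorem~\ref{thm:few} and Proposition~\ref{prop:sharp}(i) differ by a factor of $(\log\log n)^3$. We expect that $\eps\gg1/\sqrt{\log n}$ is the exact condition.

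Finally, the proof of Theorem~\ref{thm:main} gives no explicit bound on the cutoff window. For graphs of bounded degree, one would expect a window of order $\sqrt{\log n}$ whenever the perturbation is uniform.

\end{document}
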